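\documentclass[a4paper,11pt]{article}

\title{The adjoint involution and automorphisms of\\ mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Abdukhalikov's theorem that a complete set of
mutually unbiased bases (MUBs) of $\C^n$ and the associated orthogonal decomposition of
$sl_n(\C)$ have isomorphic automorphism groups. The isomorphism is given by one formula,
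and the proof rests on the fact that symmetries of the bases commute with the involution
$A\mapsto -A^*$. The theorem holds for all $n\ge 3$, even for incomplete sets of at least
two MUBs. For $n=2$ it needs a correction: the groups differ by a direct factor of order
two. We also derive the explicit constructions of MUBs from semifields and pseudo-planar
functions from a single difference identity.
\end{abstract}


\section{Introduction}

Orthonormal bases of $\C^n$ are called mutually unbiased bases (MUBs) if $|(x,y)|^2=1/n$
whenever $x$ and $y$ are taken from two different bases. There can be at most $n+1$ of them,
and a set of $n+1$ MUBs is called complete. Wootters and Fields \cite{Woo} constructed
complete sets in all prime power dimensions, and Calderbank et al.\ \cite{Cal} obtained many
inequivalent ones from symplectic spreads. Orthogonal decompositions of Lie algebras were
studied independently of this, and much is known about their automorphism groups \cite{Kos}.
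Boykin et al.\ \cite{Boy} identified complete sets of MUBs with the orthogonal decompositions
of $sl_n(\C)$ whose components are closed under taking adjoints.

Abdukhalikov \cite[Theorem 2.2]{Ab} stated that a complete set $\cB$ and its decomposition
$\cD$ satisfy
$$\Aut(\cB)\cong\Aut(\cD).$$
This result carries the information in \cite{Kos} over to MUBs, where it serves to tell
complete sets apart (see also \cite[Section 5.5]{McN}). The only proof known to us is the one
in \cite{Ab}. It quotes the description of $\Aut(sl_n(\C))$ and then follows eigenvectors
through four cases: inner and outer automorphisms, in each of two directions. The outcome is
a matching between elements of the two groups. That the matching respects products is not
checked there, and is not automatic (Remark 1). For $n=2$ the groups are in fact not
isomorphic.

In Section \ref{aut} we work instead with the involution $\sigma(A)=-A^*$. A linear or
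antilinear symmetry of $\cB$ acts on matrices by conjugation, and in the antilinear case we
compose this action with $\sigma$ to make it linear. Since $\sigma$ fixes each component of
$\cD$, the four computations are replaced by the remark that conjugation takes diagonal
matrices of one basis to diagonal matrices of another. Since conjugation preserves real
eigenvalues, it commutes with $\sigma$, and we get a homomorphism. The classical description
of $\Aut(sl_n(\C))$ is the only other ingredient, and we include an elementary proof of it.
The map in Theorem \ref{main} is the matching of \cite{Ab}, written in a different way.
The involution is also familiar: it defines the compact form $su(n)$, it underlies \cite{Boy},
and Bondal and Zhdanovskiy \cite[Section 5.2]{Bon} use it to locate pairs of MUBs among
orthogonal pairs of Cartan subalgebras.

Sections \ref{semi} and \ref{pseudo} are independent of Section \ref{aut}. They treat the
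general constructions of \cite[Theorems 3.3, 4.2, 4.3, 5.1]{Ab} without Pauli matrices, Lie
algebras or Knuth's cubical arrays. There we only shorten the verifications, using a known
criterion \cite{Kan1,Kan2}.


\section{Automorphism groups}
\label{aut}

Let $n\ge2$ and $L=sl_n(\C)$, with Killing form $K(A,A')=2n\Tr(AA')$. For a basis $B$ of
$\C^n$, let $H(B)$ be the Cartan subalgebra of traceless operators that are diagonal in $B$.
The lines spanned by the vectors of $B$ form its frame. The frame and $H(B)$ determine each
other, because these lines are the eigenlines of any element of $H(B)$ with distinct
eigenvalues.

The orthogonal decomposition $\cD$ corresponding to a complete set of MUBs
$\cB=\{B_0,\dots,B_n\}$ is
$$L=H_0\oplus H_1\oplus\cdots\oplus H_n,\qquad H_i=H(B_i).$$
The group $\Aut(\cD)$ consists of the automorphisms of $L$ that permute the $H_i$.
Let $\tau$ be complex conjugation of coordinates, and let $PGL_n(\C)^+$ be the group of maps
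$X$ and $X\tau$, $X\in GL_n(\C)$, taken modulo scalars. The group $\Aut(\cB)$ consists of the
elements of $PGL_n(\C)^+$ that permute the frames of the $B_i$. These are the definitions
of \cite{Ab}.

For $g\in PGL_n(\C)^+$ and $A\in L$ put
$$\varphi_g(A)=gAg^{-1},\qquad \sigma(A)=-A^*,\qquad T(A)=-A^t.$$
All three maps preserve the bracket. The map $\varphi_g$ is linear or antilinear together
with $g$, the map $\sigma$ is an antilinear involution, and $T=\varphi_\tau\sigma$.
If $Ae=\lambda e$, then $ge$ is an eigenvector of $\varphi_g(A)$ with eigenvalue $\lambda$
or $\overline\lambda$. Thus
\begin{equation}
\label{basic}
\varphi_g(H(B))=H(gB),\quad\mbox{and $\varphi_g$ preserves real eigenvalues.}
\end{equation}
We recall a classical fact \cite[Chapter IX]{Jac}, which is proved in Section \ref{class}.

\begin{lemma}
\label{autL}
Every automorphism of $L$ is $\varphi_X$ or $\varphi_XT$ for some $X\in GL_n(\C)$.
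\end{lemma}

Put $d(g)=0$ for linear $g$ and $d(g)=1$ for antilinear $g$, and define
$$\Phi(g)=\varphi_g\,\sigma^{d(g)}\in\Aut(L).$$

\begin{theorem}
\label{main}
Let $\cB$ be a complete set of MUBs of $\C^n$, with orthogonal decomposition $\cD$.
If $n\ge3$, then $\Phi$ restricts to an isomorphism
$$\Aut(\cB)\cong\Aut(\cD).$$
If $n=2$, then $\Aut(\cB)\cong\Aut(\cD)\times\Z_2$.
\end{theorem}

{\em Proof}. As $B_i$ is orthonormal, $\sigma(H_i)=H_i$, so $\Phi(g)(H_i)=H(gB_i)$ by
(\ref{basic}). Hence $g\in\Aut(\cB)$ if and only if $\Phi(g)\in\Aut(\cD)$. Since
$\Phi(X)=\varphi_X$ and $\Phi(X\tau)=\varphi_XT$, Lemma \ref{autL} shows that $\Phi$ maps
$\Aut(\cB)$ onto $\Aut(\cD)$.

Let $g\in\Aut(\cB)$ and let $A\in H_i$ be Hermitian. By (\ref{basic}), $\varphi_g(A)$ is
diagonal in an orthonormal basis $B_j$ and has real eigenvalues, so it is Hermitian too.
Thus $\sigma\varphi_g$ and $\varphi_g\sigma$ both send $A$ to $-\varphi_g(A)$. Such $A$ span
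$L$, and the two maps are both linear or both antilinear. Therefore
\begin{equation}
\label{commute}
\sigma\varphi_g=\varphi_g\sigma ,
\end{equation}
and $\Phi(g)\Phi(g')=\varphi_{gg'}\sigma^{d(g)+d(g')}=\Phi(gg')$ on $\Aut(\cB)$.

Suppose that $\Phi(g)=1$. If $g$ is linear, it commutes with $L$ and is a scalar. If $g$ is
antilinear, then $\varphi_g=\sigma$. By (\ref{basic}), the matrix $\diag(n-1,-1,\dots,-1)$
then has the same eigenvalues as its negative, so $n=2$. This proves the theorem for $n\ge3$.

For $n=2$ let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
$JA^tJ^{-1}=-A$ on $L$, that is, $\Phi(J\tau)=1$. So the kernel contains an antilinear
element and no nontrivial linear one. It therefore has order two and is a direct complement
to the linear elements of $\Aut(\cB)$, which form a subgroup of index two. $\Box$

\medskip

For $n=2$ the group $\Aut(\cD)$ is finite, since it preserves $K$ and permutes three
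orthogonal non-isotropic lines spanning $L$. So the exception cannot be removed.

\medskip

{\bf Remark 1}. We have $\tau X\tau=\overline X$, whereas
$T\varphi_XT=\varphi_{(X^t)^{-1}}$. These match under $\Phi$ only when $X$ is a multiple of
a unitary matrix, so $\Phi$ is not a homomorphism on the whole of $PGL_n(\C)^+$. Identity
(\ref{commute}) supplies the missing step. For $g=X$ or $X\tau$ it says that $X^*X$ commutes
with $L$, so every element of $\Aut(\cB)$ is represented by a unitary or antiunitary map.

\medskip

{\bf Remark 2}. The proof uses only that the $B_i$ are orthonormal and that the $H_i$ span
$L$. It is enough that they generate $L$, because both sides of (\ref{commute}) preserve the
bracket. Two unbiased bases already suffice. Indeed, in the basis $B_0$ a subalgebra
containing $H_0$ is spanned by $H_0$ and some matrix units $E_{kl}$, $k\ne l$, while $H_1$
contains the matrix $xx^*-I/n$, $x\in B_1$, which has no zero entry off the diagonal. Hence
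for $n\ge3$ the isomorphism holds for every set of at least two MUBs and its family of
Cartan subalgebras.


\subsection{Automorphisms of $sl_n(\C)$}
\label{class}

{\em Proof of Lemma \ref{autL}}. The maps $\varphi_X$ and $\varphi_XT$ form a group $S$, since
$T^2=1$ and $T\varphi_XT=\varphi_{(X^t)^{-1}}$. Let $h=E_{11}-I/n$. The operator $\ad h$ is
diagonalizable with eigenvalues $0,\pm1$, and its eigenspaces for $1$ and $-1$ are
$$L_+=\langle E_{12},\dots,E_{1n}\rangle,\qquad L_-=\langle E_{21},\dots,E_{n1}\rangle .$$
Let $\varphi\in\Aut(L)$ and $A=\varphi(h)$, so that $\ad A$ is similar to $\ad h$. Take
$v\ne0$ with $Av=\lambda v$. If $[A,Y]=\mu Y$, then $A(Yv)=(\lambda+\mu)Yv$. Such $Y$ span
$L$ and $Lv=\C^n$, so $A$ is diagonalizable.

The differences of the eigenvalues of $A$ lie in $\{0,\pm1\}$, and $A$ is not scalar. So it has
exactly two eigenvalues $\nu+1$ and $\nu$, of multiplicities $k$ and $n-k$, say. The eigenspace
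of $\ad A$ for $1$ has dimension $k(n-k)=n-1$, whence $k=1$ or $k=n-1$. As $\Tr A=0$, the
matrix $A$ is conjugate to $h$ or to $-h=T(h)$. Composing with an element of $S$, we may
assume that $\varphi(h)=h$. Then $\varphi$ preserves $L_+$ and $L_-$.

Conjugation by the block matrices $\diag(1,M)$, $M\in GL_{n-1}(\C)$, fixes $h$ and induces
every invertible linear map of $L_+$. So we may also assume that $\varphi$ is the identity
on $L_+$. The form $K$ is $\varphi$-invariant and pairs $L_+$ with $L_-$ non-degenerately,
so $\varphi$ is the identity on $L_-$. Finally, $L_+$ and $L_-$ generate $L$, because
$[E_{k1},E_{1l}]=E_{kl}-\delta_{kl}E_{11}$ for $k,l\ge2$. Hence $\varphi=1$. $\Box$


\section{Semifields and MUBs}
\label{semi}

Let $F=\Fq$, $q=p^r$, with trace $\tr:F\to\Fp$. Put $N=p$ for odd $p$ and $N=4$ for $p=2$.
Multiplication by $\kappa=N/p$ embeds $\Fp$ additively in $\Z_N$. Let $\omega$ be a primitive
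$N$th root of unity and $\{e_w\mid w\in F\}$ the standard basis of $\C^q$. To a family of
functions $Q_m:F\to\Z_N$, $m\in F$, we attach the sets
\begin{equation}
\label{bases}
\begin{gathered}
B_\infty=\{e_w\mid w\in F\},\qquad B_m=\{b_{m,v}\mid v\in F\},\quad m\in F,\\
b_{m,v}=\frac1{\sqrt q}\sum_{w\in F}\omega^{Q_m(w)+\kappa\tr(vw)}e_w .
\end{gathered}
\end{equation}
The next lemma is a special case of the bent function criterion in \cite{Kan2}.

\begin{lemma}
\label{crit}
Let $\beta:F^3\to\Fp$ be additive in its last argument, and let $w\mapsto\beta(w,a,m)$ take
all values equally often whenever $a,m\ne0$. Suppose that
\begin{equation}
\label{diff}
Q_m(w+a)-Q_m(w)=\kappa\beta(w,a,m)+c(a,m)
\end{equation}
for some function $c$. Then (\ref{bases}) is a complete set of MUBs.
\end{lemma}

{\em Proof}. Each $B_m$ is orthonormal by the orthogonality of characters, and is clearly
unbiased to $B_\infty$. For $m\ne m'$ write $q\,(b_{m,v},b_{m',v'})=\sum_w u(w)$, where
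$u(w)=\omega^{Q_m(w)-Q_{m'}(w)+\kappa\tr((v-v')w)}$. By (\ref{diff}),
$u(w+a)\overline{u(w)}$ equals $\omega^{\kappa\beta(w,a,m-m')}$ times a factor independent of
$w$. Its sum over $w$ therefore vanishes for $a\ne0$, and
$|\sum_w u(w)|^2=\sum_{a,w}u(w+a)\overline{u(w)}=q$. $\Box$

\medskip

A presemifield is a biadditive product on $F$ without zero divisors. A presemifield $\circ$
is symplectic, for the standard form used in \cite{Ab}, if
$\tr(z(x\circ m))=\tr(x(z\circ m))$ identically.

For $p=2$ we use the Galois ring $R=GR(4^r)$, with $R/2R=F$ \cite{Ham}. The Teichm\"uller
lift $x\mapsto\hat x$ from $F$ to $R$ is multiplicative. The Frobenius automorphism $\pi$ of
$R$ has order $r$ and satisfies $\pi(\hat x)=\hat x^2$. From now on $\Tr$ denotes the trace
$\sum_{k=0}^{r-1}\pi^k:R\to\Z_4$, which reduces to $\tr$ modulo $2$. A product
$\sum a_{ij}x^{2^i}y^{2^j}$ on $F$, with indices modulo $r$, is lifted to the product
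$\sum\widehat{a_{ij}}\,\pi^i(x)\pi^j(y)$ on $R$, denoted by the same symbol.

\begin{theorem}[\cite{Ab}, Section 3 and Theorems 4.2, 4.3]
\label{semif}
Let $\circ$ be a symplectic and $*$ a commutative presemifield on $F$. Each of the following
choices of $Q_m(w)$ makes (\ref{bases}) a complete set of MUBs:
$$\begin{array}{lll}
p\mbox{ odd}: & \frac12\tr(w(w\circ m)), & \frac12\tr(m(w*w));\\[3pt]
p=2: & \Tr(\hat w(\hat w\circ\hat m)), & \Tr(\hat m(\hat w*\hat w)).
\end{array}$$
\end{theorem}

{\em Proof}. Let $\beta(x,z,m)$ be $\tr(z(x\circ m))$ or $\tr(m(x*z))$, respectively. This form
is trilinear over $\Fp$ and symmetric in $x,z$. For $z,m\ne0$ it is a nonzero linear function
of $x$, as there are no zero divisors. So only (\ref{diff}) has to be checked. For odd $p$ we
have $Q_m(w)=\frac12\beta(w,w,m)$, and (\ref{diff}) is immediate.

For $p=2$ define $\tilde\beta$ on $R^3$ by the same formula as $\beta$, with $\Tr$ in place of
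$\tr$. Expanding the traces gives
$$\beta=\sum c_{ikl}\,x^{2^i}z^{2^k}m^{2^l},\qquad
\tilde\beta=\sum\widehat{c_{ikl}}\,\pi^i(x)\pi^k(z)\pi^l(m),$$
where $0\le i,k,l<r$ and $c_{ikl}$ is $a_{i-k,l-k}^{2^k}$ or $a_{i-l,k-l}^{2^l}$,
respectively. A polynomial of degree less than $q$ in each variable is determined by its
values on $F$, so $c_{ikl}=c_{kil}$. Thus the $\Z_4$-trilinear form $\tilde\beta$ is also
symmetric in $x,z$. It follows that $\tilde\beta(x,x,\hat m)$ depends only on $x$ modulo
$2R$, and
$$Q_m(w+a)=\tilde\beta(\hat w+\hat a,\hat w+\hat a,\hat m)=Q_m(w)+Q_m(a)+2\beta(w,a,m).
\quad\Box$$

{\bf Remark 3}. The bases depend only on $\beta$. Given $*$, the equation
$\tr(z(x\circ m))=\tr(m(x*z))$ defines a symplectic presemifield $\circ$ with the same
$\beta$. This explains why the commutative and the symplectic constructions in \cite{Ab}
lead to the same MUBs.


\section{Planar and pseudo-planar functions and MUBs}
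\label{pseudo}

A function $f:F\to F$ is planar if $w\mapsto f(w+a)-f(w)$ is bijective for all $a\ne0$. For
$p=2$ it is pseudo-planar if $w\mapsto f(w+a)+f(w)+aw$ is bijective for all $a\ne0$, a notion
due to Zhou \cite{Zhou}. The planar case below is in \cite{Roy}. The pseudo-planar case is
\cite[Theorem 5.1]{Ab}; it can also be deduced from the relative difference sets of
\cite{Schm} by the method of \cite{God}.

\begin{theorem}
The sets (\ref{bases}) form a complete set of MUBs if $p$ is odd, $f$ is planar and
$Q_m(w)=\frac12\tr(mf(w))$, or if $p=2$, $f$ is pseudo-planar and
$Q_m(w)=\Tr(\hat m(\hat w^2+2\widehat{f(w)}))$.
\end{theorem}

{\em Proof}. For odd $p$ apply Lemma \ref{crit} with $\beta=\frac12\tr(m(f(w+a)-f(w)))$.
For $p=2$ the square of an element of $R$ depends only on its residue modulo $2R$, so
$(\widehat{w+a})^2=\hat w^2+2\hat a\hat w+\hat a^2$. Hence (\ref{diff}) holds with
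$\beta=\tr(m(f(w+a)+f(w)+aw))$ and $c=\Tr(\hat m\hat a^2)$. In both cases, for $a,m\ne0$,
the function $\beta$ of $w$ is a bijection followed by a nonzero linear functional, so it
takes all values equally often. $\Box$


\end{document}
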